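\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Ri{\mathbb{R}\cup \{+\infty\}}
\def\pa{\partial}
\def\dom{\mathrm{dom}\,}
\def\supp{\mathrm{supp}\,}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\om{\omega}

\title{Subdifferential determination of prox-regular functions on a Banach space,\\ and the threshold beyond prox-regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that on every Banach space a prox-regular function is locally determined, up to a constant, by an arbitrarily small localization of its subdifferential. The quadratic error in the definition of prox-regularity can be relaxed to $t\om(t)$ with a Dini modulus $\om$.

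How much further one can go depends on the space. For $\om(t)\sim|\ln t|^{-\alpha}$, determination holds on an infinite dimensional $L^r$, $1<r\le\infty$, exactly when $\alpha>\max\{1/2,1-1/r\}$. It holds for all moduli exactly when the space is finite dimensional.
\end{abstract}

\section{Introduction}\label{sec:intro}

By the Moreau-Rockafellar Theorem \cite{rock70}, a proper lower semicontinuous convex function on a Banach space can be recovered, up to a constant, from its subdifferential. For primal lower regular functions a local form of this result is due to R.~Poliquin \cite{poliq} in finite dimensions, to L.~Thibault and D.~Zagrodny \cite{TZ} in Hilbert space, and to M.~Ivanov, M.~Konstantinov and N.~Zlateva \cite{IKZ} in Banach space. In these theorems both the regularity assumption and the equality of the subdifferentials concern all subgradients, however large.

The standard class of second order variational analysis is the wider class of \emph{prox-regular} functions of R.~Poliquin and R.T.~Rockafellar \cite{PR}. Nothing is assumed of such a function except near one point $(\bar x,\bar p)$ of the graph of its subdifferential. S.~Boralugoda and R.~Poliquin \cite{BP} proved local determination of prox-regular functions in Hilbert space, where Moreau envelopes are smooth. As far as we know, no such result was available in a general Banach space.

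We prove it here. We also address the question behind all of these theorems: how much regularity is needed for a piece of the subdifferential to determine the function?

Throughout, $(E,\|\cdot\|)$ is a Banach space with closed unit ball $B_E$, and $f,g:E\to\Ri$ are proper and lower semicontinuous. The Clarke-Rockafellar and the Fr\'echet subdifferentials are denoted by $\pa$ and $\pa_F$. For a fixed $\bar p\in\pa f(\bar x)$ the \emph{localizations} of $\pa f$ are the sets
$$
T_\eps f:=\{(x,p):\ p\in\pa f(x),\ \|x-\bar x\|<\eps,\ \|p-\bar p\|<\eps,\ f(x)<f(\bar x)+\eps\}.
$$
A \emph{modulus} is a continuous nondecreasing $\om:[0,\infty)\to[0,\infty)$ with $\om(0)=0$. We write $\Omega(t):=t\om(t)$, and $q'$ is the exponent conjugate to $q$.

\begin{dfn}\label{def:reg}
The function $f$ is \emph{$\om$-regular at $\bar x$ for} $\bar p\in\pa f(\bar x)$, with radius $\eps>0$, if
\begin{equation}\label{eq:reg}
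f(y)\ge f(x)+p(y-x)-\Omega(\|y-x\|)
\end{equation}
for all $(x,p)\in T_\eps f$ and all $y$ in the open ball $B^\circ(\bar x;\eps)$.
\end{dfn}

Prox-regularity is the case $\om(t)=ct$. Our main result is the following.

\begin{thm}\label{thm:main}
Let the space $E$ and the modulus $\om$ satisfy one of the conditions:
\begin{enumerate}
\item[$(a)$] $E$ is arbitrary and $\int_0^1\om(t)\,dt/t<\infty$;
\item[$(b)$] $E$ is isomorphic to a subspace of $L^r(\mu)$, $1<r<\infty$, and $\int_0^1\om(t)^{q'}dt/t<\infty$, where $q=\max\{2,r\}$;
\item[$(c)$] $E$ is finite dimensional and $\om$ is arbitrary.
\end{enumerate}
Let $f$ be $\om$-regular at $\bar x$ for $\bar p$ with radius $\eps$. Let $\bar p\in\pa_Fg(\bar x)$, and let
$$
T_\delta g\subset T_\eps f
$$
for some $\delta>0$. Then for all small $\gamma>0$ we have $T_\gamma f=T_\gamma g$ and
\begin{equation}\label{eq:concl}
f(x)=g(x)+f(\bar x)-g(\bar x),\quad\forall (x,p)\in T_\gamma f.
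\end{equation}
\end{thm}

The restriction to $T_\gamma f$ in \eqref{eq:concl} is unavoidable, as $|x|$ and $2|x|$ at $(0,0)$ show. The dependence on the space is unavoidable too. Set
$$
\om_\alpha(t):=\big(\ln(e+1/t)\big)^{-\alpha},\quad\alpha>0.
$$

\begin{thm}\label{thm:sharp}
Let $E$ be infinite dimensional and $2\le q\le\infty$. If $q>2$, assume that $E$ contains an isomorphic copy of $\ell_q$ (of $c_0$ if $q=\infty$). Then there are functions $f$ and $g=f+H$, with $H$ Lipschitz, both $\om_{1/q'}$-regular at some $\bar x$ for some $\bar p$, and a neighbourhood $V$ of $\bar p$, such that
$$
\pa f(x)\cap V=\pa g(x)\cap V,\quad\forall x\in E,
$$
while \eqref{eq:concl} fails for every $\gamma>0$.
\end{thm}

Let us say that \emph{determination holds} for $E$ and $\om$ if the implication in Theorem~\ref{thm:main} is true for all $f$ and $g$. The two theorems together give:

\begin{cor}\label{cor:threshold}
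\begin{enumerate}
\item[$(i)$] Determination holds for $\om_\alpha$ on all Banach spaces if and only if $\alpha>1$.
\item[$(ii)$] It holds for $\om_\alpha$ on an infinite dimensional $L^r(\mu)$, $1<r\le\infty$, if and only if $\alpha>\max\{1/2,1-1/r\}$.
\item[$(iii)$] It holds on $E$ for all moduli if and only if $\dim E<\infty$.
\end{enumerate}
\end{cor}

So, the integral conditions are exact on the logarithmic scale. We do not know whether they are necessary for each individual modulus, nor where in $[1/2,1]$ the threshold for $L^1$ lies.

There are two further consequences. The theorem of \cite{IKZ} extends, with a different radius, to all Dini moduli (Corollary~\ref{cor:plr}). Also, Rockafellar's characterization of variational convexity \cite{rock19} holds in every Banach space (Corollary~\ref{cor:vc}); for reflexive spaces see \cite{KKMP}.

From \cite{IKZ} we borrow the idea of creating a sharp minimum by adding a multiple of the norm, and then descending to it with the slopes under control. Our descent is De Giorgi's minimizing movement scheme, see \cite{AGS}. The difficulty is that the subgradients must never leave the localization. Estimating them one step at a time, as in \cite{IKZ}, requires $\om(t)=O(t)$, so we use estimates involving the whole past of the orbit. The example in Theorem~\ref{thm:sharp} is in the spirit of Whitney's function which is not constant on a connected set of critical points \cite{Wh}.

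Section~\ref{sec:clarke} contains the subdifferential tools. Section~\ref{sec:orbits} develops the descent and covers cases $(a)$ and $(c)$, while Section~\ref{sec:Lr} covers case $(b)$. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:example}, and the proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:final}.

\section{Localizations of the subdifferential}\label{sec:clarke}

We use Ekeland's Variational Principle and the following standard facts, see \cite{Clarke,thibault-book}. One has $\pa_F\subset\pa$, and for convex functions $\pa$ is the convex subdifferential. If $\psi$ is $L$-Lipschitz around $x$, then $\pa\psi(x)\subset LB_{E^*}$, and the Sum Rule $\pa(f+\psi)(x)\subset\pa f(x)+\pa\psi(x)$ holds. Each $x\in\dom f$ is a limit of points $x_n\in\dom\pa f$ with $f(x_n)\to f(x)$.

The first lemma is a version, including maximality, of the subdifferential characterization of prox-regularity, cf. \cite{PR,BT}.

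\begin{lemm}\label{lem:max}
Let $\bar p\in\pa_Fg(\bar x)$, let $\delta>0$, and let $\om$ be a modulus. There is $\gamma\in(0,\delta)$ with the following property. If $\|x-\bar x\|<\gamma$, $\|p-\bar p\|<\gamma$, and
\begin{equation}\label{eq:related}
(p'-p)(z-x)\ge-\Omega(\|z-x\|),\quad\forall(z,p')\in T_\delta g,
\end{equation}
then $(x,p)\in T_\delta g$, and $g$ satisfies \eqref{eq:reg} for all $y\in B^\circ(\bar x;\gamma)$.
\end{lemm}
\begin{proof}
Translating, subtracting an affine function, and replacing $\delta$ by $\delta/(1+\|\bar p\|)$, we may assume that $\bar x=0$, $\bar p=0$ and $g(0)=0$. Fix $R\in(0,\delta)$ such that $g\ge-\delta R/16$ on $RB_E$ and $\om(2R)\le\delta/4$. Take $\gamma<R/4$ such that $\gamma(R+2\delta)<\min\{\delta,\delta R/16\}$. For $\eta\in(0,\delta/8)$ set
$$
\theta(t):=\int_0^t\om+\eta t+\frac\delta4\Big[t-\frac R2\Big]^+,\qquad u(z):=g(z)-p(z)+\theta(\|z-x\|).
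$$
The function $\theta$ is convex, and $5\delta/8$-Lipschitz on $[0,2R]$. Thus $u(0)\le\delta\gamma$, while for $\|z\|=R$
$$
u(z)\ge-\frac{\delta R}{16}-\gamma R+\frac\delta4\Big(\frac R2-\gamma\Big)>\delta\gamma.
$$
Ekeland's Principle gives a point $z$ which minimizes $u+\frac\eta2\|\cdot-z\|$ on $RB_E$, with $u(z)\le\min\{u(0),\inf_{RB_E}u+\eta\}$. Hence $\|z\|<R$ and $g(z)\le\delta\gamma+\gamma R<\delta$. By the Sum Rule there are $p'\in\pa g(z)$ and a subgradient $\xi$ of $\theta(\|\cdot-x\|)$ at $z$ with $\|p'-p+\xi\|\le\eta/2$. Then $\|p'\|<\delta$, so $(z,p')\in T_\delta g$.

Let $d:=\|z-x\|$. We have $\xi(z-x)\ge(\om(d)+\eta)d$, whence $(p'-p)(z-x)\le-\Omega(d)-\eta d/2$. By \eqref{eq:related}, $z=x$. Therefore $g(x)<\delta$, and $u(x)\le u(y)+\eta$ for $\|y\|<\gamma$. Since $\|y-x\|<R/2$, letting $\eta\to0$ gives \eqref{eq:reg} for $g$. In particular $p\in\pa_Fg(x)$, and so $(x,p)\in T_\delta g$.
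\end{proof}

To the end of Section~\ref{sec:Lr} we work under the following hypothesis.

\medskip\noindent
\textbf{(H)} \emph{The modulus $\om$ is positive on $(0,\infty)$, $f(0)=g(0)=0$, $0\in\pa f(0)$, and $R,\rho>0$ are such that $\om(2R)\le\rho$. Both $f$ and $g$ satisfy \eqref{eq:reg} for all $y\in RB_E$ and all $(x,p)$ in}
$$
T:=\{(x,p):\ p\in\pa f(x),\ \|x\|<R,\ \|p\|<\rho,\ f(x)<4\rho R\}.
$$

We are free to decrease $\rho$ and $R$, as long as $\om(2R)\le\rho$. Taking $y=0$ we see that $f(x),g(x)\le2\rho R$ for $(x,p)\in T$. At these points we set $h:=f-g$.

\begin{lemm}\label{lem:step}
Let $(x,p)\in T$, let $\psi:E\to\R$ be convex and continuous, and let
$$
\Sigma:=\{z\in RB_E:\ (f+\psi)(z)\le(f+\psi)(x)\}.
$$
Assume that $\|z\|<R$ and $\pa\psi(z)\subset\frac34\rho B_{E^*}$ for all $z\in\Sigma$. Then for each $\eps\in(0,\rho/4)$ there are $(z,p')\in T$ with $z\in\Sigma$, and $\xi\in\pa\psi(z)$, such that $\|p'+\xi\|\le\eps$.
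\end{lemm}
\begin{proof}
The function $f+\psi$ is bounded below on $RB_E$. Ekeland's Principle and the Sum Rule give $z\in\Sigma$, $p'\in\pa f(z)$ and $\xi\in\pa\psi(z)$ with $\|p'+\xi\|\le\eps$. So, $\|p'\|<\rho$. Using a subgradient of $\psi$ at $x$, we get $f(z)\le f(x)+\psi(x)-\psi(z)<4\rho R$.
\end{proof}

\section{Descent orbits}\label{sec:orbits}

Let $0<\eta\le\rho/16$, and assume that $w:=\om(2R)\le\eta/4$. Set
$$
D_\eta:=\{x:\ \|x\|<R/7,\ (x,p)\in T\text{ for some }p\text{ with }\|p\|\le\eta/2\}.
$$
Fix $a\ne b$ in $D_\eta$, with corresponding $p_a$ and $p_b$. Fix $\tau\in(0,2R/\rho]$, and put
$$
d:=\|a-b\|,\qquad\eps:=\om(\eta\tau/4)\le w,
$$
$$
F:=f-p_b+\eta\|\cdot-b\|,\qquad G:=g-p_b+\eta\|\cdot-b\|.
$$
We say that $u\in E^*$ \emph{supports at} $x$ if $u=p-p_b+\eta j$, where $(x,p)\in T$ and $j\in\pa\|\cdot-b\|(x)$. Then both $F$ and $G$ satisfy \eqref{eq:reg} for the pair $(x,u)$. Moreover,
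\begin{equation}\label{eq:sharpmin}
F(y)\ge F(b)+(\eta-w)\|y-b\|,\quad\forall y\in RB_E.
\end{equation}
It follows that $\|u\|\ge\eta-2w$ whenever $u$ supports at some $x\neq b$.

Set $x_0:=a$ and $s_0:=2\eta$. Some $u_0$ with $\|u_0\|\le s_0$ supports at $x_0$, so $F(a)-F(b)\le9\eta d/4$. By \eqref{eq:sharpmin}, each $z\in RB_E$ with $F(z)\le F(a)$ satisfies $\|z-b\|\le3d$, and hence $\|z\|<R$.

Suppose that $x_{i-1}\ne b$, $F(x_{i-1})\le F(a)$, $s_{i-1}\le\rho/4$, and that $u_{i-1}$ supports at $x_{i-1}$ with $\|u_{i-1}\|\le s_{i-1}+\eps$. We apply Lemma~\ref{lem:step} at $x_{i-1}$ to
$$
\psi:=-p_b+\eta\|\cdot-b\|+\frac1{2\tau}\|\cdot-x_{i-1}\|^2.
$$
This is possible, because on $\Sigma$ we have $\|z-x_{i-1}\|/\tau\le2(\|u_{i-1}\|+w)\le\rho/2+\eta$. We obtain $x_i$, and $u_i$ supporting at $x_i$. With
$$
d_i:=\|x_i-x_{i-1}\|\le\rho\tau,\qquad s_i:=d_i/\tau,
$$
they satisfy
$$
\|u_i\|\le s_i+\eps,\quad u_i(x_{i-1}-x_i)\ge(s_i-\eps)d_i,\quad F(x_{i-1})-F(x_i)\ge s_id_i/2.
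$$
Using \eqref{eq:reg} at both ends of the step, we get for $\Phi=F$ and for $\Phi=G$
\begin{equation}\label{eq:two-sided}
(s_i-\eps-\om(d_i))d_i\le\Phi(x_{i-1})-\Phi(x_i)\le(s_{i-1}+\eps+\om(d_i))d_i.
\end{equation}
If $x_i\ne b$, then $s_i\ge\eta-3w\ge\eta/4$. So $d_i\ge\eta\tau/4$, and therefore
\begin{equation}\label{eq:one-step}
\eps\le\om(d_i),\qquad s_i\le s_{i-1}+4\om(d_i).
\end{equation}
Each such step lowers $F$ by at least $\eta d_i/8$. Consequently, the steps with $x_i\neq b$ have total length at most $18d$, and there are at most $72d/(\eta\tau)$ of them.

The orbit thus stops at some $x_m$. Either $x_m=b$, and we say that it \emph{arrives}, or $x_m\ne b$ and $s_m>\rho/4$.

\begin{lemm}\label{lem:arrive}
If the orbit arrives, then $|h(a)-h(b)|\le2\eta^2\tau+84\,\om(\rho\tau)d$.
\end{lemm}
\begin{proof}
Since $h=F-G$, \eqref{eq:two-sided} gives
$$
|h(x_{i-1})-h(x_i)|\le(s_{i-1}-s_i+4\om(\rho\tau))d_i\le\frac\tau2(s_{i-1}^2-s_i^2)+4\om(\rho\tau)d_i.
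$$
Sum these, noting that $\sum d_i\le18d+3d$.
\end{proof}

Whatever the modulus, $h$ is flat in the following sense.

\begin{lemm}\label{lem:flat}
We have $|h(a)-h(b)|=o(\|a-b\|)$ as $\|a-b\|\to0$, uniformly in $a,b\in D_\eta$.
\end{lemm}
\begin{proof}
Fix $n\in\N$ and take $\tau=d/n$. By \eqref{eq:one-step}, $s_i\le2\eta+288n\,\om(\rho d)/\eta$ as long as $x_i\ne b$. This is at most $\rho/4$ for small $d$. Then the orbit arrives, and $|h(a)-h(b)|/d\le2\eta^2/n+84\om(\rho d)$.
\end{proof}

To get $h(a)=h(b)$ we need a bound on $s_m$ which does not depend on $\tau$.

\begin{prop}\label{pro:dini}
If
\begin{equation}\label{eq:dini}
\om(6R)+\int_0^{6R}\frac{\om(t)}t\,dt\le\frac\rho{64},
\end{equation}
then $h=0$ on $D_{\rho/16}$.
\end{prop}
\begin{proof}
Let $\eta=\rho/16$, and assume that an orbit stops at $x_m\ne b$. For $0\le i<m$ consider the remaining length and the remaining mean slope,
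$$
L_i:=\sum_{l=i+1}^md_l\le18d<6R,\qquad A_i:=\frac1{L_i}\sum_{l=i+1}^ms_ld_l.
$$
From \eqref{eq:two-sided}, \eqref{eq:one-step}, and \eqref{eq:reg} for $(x_i,u_i)$,
$$
(A_i-2\om(L_i))L_i\le F(x_i)-F(x_m)\le(s_i+2\om(L_i))L_i.
$$
So, $A_i\le s_i+4\om(L_i)$. For $1\le i<m$ it follows that
$$
A_i-A_{i-1}=\frac{d_i}{L_{i-1}}(A_i-s_i)\le\frac{4\om(L_i)d_i}{L_{i-1}}\le4\int_{L_i}^{L_{i-1}}\frac{\om(t)}t\,dt.
$$
Therefore,
$$
s_m=A_{m-1}\le s_0+4\om(L_0)+4\int_0^{L_0}\frac{\om(t)}t\,dt<\frac\rho4,
$$
a contradiction. Thus all orbits arrive. Letting $\tau\to0$ in Lemma~\ref{lem:arrive}, we see that $h$ is constant on $D_\eta$, and $0\in D_\eta$.
\end{proof}

\begin{prop}\label{pro:finite}
If $\dim E<\infty$, then $h=0$ on $D_\eta$ for some $\eta>0$ and all small $R$.
\end{prop}
\begin{proof}
Take $Q\in\N$ such that $2B_{E^*}$ does not contain $Q$ points at mutual distances at least $1/2$. Let $\eta:=4^{-Q-1}\rho$, let $w=\om(2R)\le\eta/4$, and let $t_j:=4^j\eta$.

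Assume that an orbit stops at $x_m\ne b$, so that $s_m>t_Q$. For $1\le j\le Q$ let $i_j$ be the last index with $s_{i_j}\le t_j$. By \eqref{eq:one-step}, $s_{i_j}\ge t_j-4w$, and so $i_1<\dots<i_Q$.

Let $j<k$. Since $F$ strictly decreases along the orbit, $x_{i_k}-x_{i_j}=te$ with $t>0$ and $\|e\|=1$. All slopes after $i_j$ exceed $t_j$, so \eqref{eq:two-sided} gives $F(x_{i_j})-F(x_{i_k})\ge(t_j-2w)t$. Using \eqref{eq:reg} at these two points we get
$$
-u_{i_j}(e)\ge t_j-3w,\qquad-u_{i_k}(e)\le-u_{i_j}(e)+2w\le t_j+3w.
$$
As $3w\le\frac3{16}t_j$ and $t_k\ge4t_j$,
$$
\Big\|\frac{u_{i_j}}{t_j}-\frac{u_{i_k}}{t_k}\Big\|\ge\frac{13}{16}-\frac{19}{64}>\frac12.
$$
This contradicts the choice of $Q$. So all orbits arrive, and we conclude as before.
\end{proof}

\section{Lebesgue spaces}\label{sec:Lr}

Here $E$ is a closed subspace of $L^r(\mu)$, $1<r<\infty$, $q=\max\{2,r\}$, and $\int_0^1\om(t)^{q'}dt/t<\infty$. Our aim is the following.

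\begin{prop}\label{pro:Lr}
We have $h(x)=0$ for all $(x,p)\in T$ close enough to $(0,0)$.
\end{prop}

Without the Dini condition we cannot keep an orbit with uniformly short steps inside $T$. So we take a short step when this is safe and a longer one otherwise. Each longer step is then treated as a new problem of the same kind, with a stiffer penalty.

Let $N(v):=\|v\|^r/r$. Its derivative $J:E\to E^*$ is a bijection, and $\|Jv\|=\|v\|^{r-1}$. Set
$$
\Gamma(p,v):=N(v)+\|p\|^{r'}/r'+p(v)\ge0,
$$
so that $\Gamma(-Ju,v)=N(v)-N(u)-Ju(v-u)$. The next estimates, familiar from the theory of the $r$-Laplacian, are all that we need from $L^r$.

\begin{lemm}\label{lem:breg}
There is $L\ge1$ such that
\begin{align}
\Gamma(-Ju,v)&\le L\big(N(u)+N(v)-2N(\tfrac{u+v}2)\big),\label{eq:G1}\\
\Gamma(p,2v-v')&\le L\big(\Gamma(p,v)+\Gamma(p,v')\big),\label{eq:G2}\\
\|v-v'\|^q&\le L\big(\Gamma(p,v)+\Gamma(p,v')\big),\quad\text{if }\|p\|,\|v\|,\|v'\|\le1.\label{eq:G3}
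\end{align}
\end{lemm}
\begin{proof}
Both sides of \eqref{eq:G1} are comparable with
$$
\int(|u|+|v-u|)^{r-2}|v-u|^2\,d\mu.
$$
Indeed, for the integrands this follows from homogeneity, compactness, and Taylor's formula near the diagonal. Write $p=-Ju$. The function $t\mapsto(|u|+t)^{r-2}t^2$ is increasing, and doubling $t$ multiplies it by at most $2^q$. This gives \eqref{eq:G2}. For $\|u\|,\|v\|\le1$ the integral dominates a multiple of $\|v-u\|^q$, trivially if $r\ge2$, and by H\"older's inequality if $r<2$. This gives \eqref{eq:G3}.
\end{proof}

We now fix the constants. Let
$$
\kappa:=\frac1{8L},\qquad\nu:=\frac\kappa{100L},\qquad\eps:=\frac\nu4.
$$
Decrease $\rho$ so that $\rho\le1/2$, and so that $\|p\|\le2\rho$ and $\Gamma(p,v)\le\rho$ imply $\|v\|\le1/2$. Take $\la\in(0,\rho/64)$ so small that
\begin{equation}\label{eq:lambda}
\|p\|\le\la,\ \ \Gamma(p,v)\le\la,\ \ N(u)\le N(v)+3\la\|u-v\|\ \Longrightarrow\ \|Ju\|\le\tfrac34\rho.
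\end{equation}
For $k\ge0$ define $w_k,b_k>0$ by
$$
w_k^{q'}:=\max_{0\le j\le k}(3/4)^{k-j}\om(2^{-j}R)^{q'},\qquad b_k:=(14Lw_k/\eps)^{q'}.
$$
Then
$$
\om(2^{-k}R)\le w_k,\qquad\tfrac34b_k\le b_{k+1}\le b_k,\qquad14Lw_kb_k^{1/q}=\eps b_k.
$$
The assumption on $\om$ gives $\sum b_k\to0$ as $R\to0$. Decrease $R$ so that
$$
\max\{\om(2R),w_0,b_0\}\le\la,\qquad14Lb_0^{1/q}\le1,\qquad3\sum b_k\le\la^{r'}/r'.
$$

Fix $n\in\N$. In this section a \emph{pair} is any $X=(x,p)$ such that $\|p-p'\|\le w_n$ for some $(x,p')\in T$. The first components of pairs $X,Y,Z$ are denoted by $x,y,z$.

A \emph{field of weight} $M>0$ is a map $v:E\to E$ of the form $v(z)=v(0)+Mz$. We put
$$
F_v:=f+N(v(\cdot))/M,\qquad G_v:=g+N(v(\cdot))/M,\qquad\Gamma_v(X):=\Gamma(p,v(x)).
$$
The number $\Gamma_v(X)$ measures how far $X$ is from being critical for $F_v$. The \emph{zoom} of $v$ about $x$ with weight $M'\ge M$ is the field $v'(z):=v(x)+M'(z-x)$. By convexity,
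\begin{gather}
F_{v'}(x)-F_{v'}(z)\le F_v(x)-F_v(z),\label{eq:Z1}\\
\Gamma(p,v(z))\le\Big(1-\frac M{M'}\Big)\Gamma(p,v(x))+\frac M{M'}\Gamma(p,v'(z)),\quad\forall p\in E^*.\label{eq:Z2}
\end{gather}

\begin{lemm}\label{lem:pairs}
Let $k\le n$, let $v$ have weight $M\ge2^k/R$, and let $X=(x,p)$ and $Y$ be pairs with $\Gamma_v(X),\Gamma_v(Y)\le b_k$. Then $M\|x-y\|\le7Lb_k^{1/q}$, and
\begin{gather}
M(F_v(y)-F_v(x))\ge\Gamma(p,v(y))-\Gamma_v(X)-\eps b_k,\label{eq:star}\\
\Gamma(p,v(y))\le\Gamma_v(X)+\Gamma_v(Y)+2\eps b_k.\label{eq:cross}
\end{gather}
Inequality \eqref{eq:star} also holds for $G_v$.
\end{lemm}
\begin{proof}
We have $\|v(x)\|,\|v(y)\|\le1/2$, so $t:=M\|x-y\|\le1$ and $\om(\|x-y\|)\le w_k$. Hence
\begin{align*}
M(F_v(y)-F_v(x))&=M(f(y)-f(x)-p(y-x))+\Gamma(p,v(y))-\Gamma_v(X)\\
&\ge\Gamma(p,v(y))-\Gamma_v(X)-2w_kt,
\end{align*}
and similarly for $G_v$. Adding the same inequality with $X$ and $Y$ exchanged, we get $\Gamma(p,v(y))\le\Gamma_v(X)+\Gamma_v(Y)+4w_kt$. By \eqref{eq:G3}, $t^q\le L(3b_k+4b_k^{1/q'}t)$. Since $q\ge2$, this forces $t\le7Lb_k^{1/q}$, and then $2w_kt\le\eps b_k$.
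\end{proof}

\begin{dfn}
A \emph{tower of depth} $k\le n$ consists of fields $v_0,\dots,v_k$, with weights $M_j$, and of pairs $C_j=(c_j,p_j)$, called \emph{anchors}, such that:
\begin{itemize}
\item $C_0=(0,0)$, $v_0(z)=M_0z$, and $M_0\ge8/R$;
\item for $j\ge1$, the field $v_j$ is a zoom of $v_{j-1}$ about $c_j$, $M_j\ge2M_{j-1}$, and $\Gamma_{v_{j-1}}(C_j)\le b_j$.
\end{itemize}
We denote the tower by its last field $v=v_k$, and write $M=M_k$. A pair $X$ is \emph{admissible} for $v$ if $X=C_k$ or $\Gamma_v(X)\le b_{k+1}$.
\end{dfn}

An admissible $X$ satisfies $\Gamma_v(X)\le b_k$. If $k<n$, a zoom of $v$ about $x$ with weight at least $2M$ is again a tower, with last anchor $X$. Its depth is $k$ if $X=C_k$, since we only increase $M_k$, and it is $k+1$ otherwise.

The next lemma shows that subgradients stay small in towers of any depth. This is where $\sum b_k<\infty$ is used.

\begin{lemm}\label{lem:tower}
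Let $v$ be a tower of depth $k$, and let $X=(x,p)$ be a pair with $\Gamma_v(X)\le b_k$. Then $x\in D_{\rho/16}$. Moreover, for each zoom $v'$ of $v$ about $x$ there is a pair $Z$ with $\Gamma_{v'}(Z)=0$ and $F_{v'}(z)\le F_{v'}(x)$.
\end{lemm}
\begin{proof}
Apply Lemma~\ref{lem:pairs} to $v_i,C_i,C_{i+1}$, where $C_{k+1}:=X$, and sum over $i\ge j$. This gives
$$
M_j\|x-c_j\|\le14Lb_j^{1/q}\le1,\quad0\le j\le k.
$$
In particular, $\|x\|\le R/8$. Let $u_j:=v_j(x)$, $u_{-1}:=0$ and $M_{-1}:=0$. Then $u_j-u_{j-1}=(M_j-M_{j-1})(x-c_j)$. So, \eqref{eq:reg} at $x$ and at $c_j$ gives
$$
(p_j-p)(u_j-u_{j-1})\le4w_jM_j\|x-c_j\|\le4\eps b_j\le b_j.
$$
Also, $\Gamma(p_j,u_{j-1})\le b_j+\Gamma(p_j,u_j)$, by \eqref{eq:Z2} for $j\ge1$ and trivially for $j=0$. That is,
$$
-p_j(u_j-u_{j-1})\le N(u_j)-N(u_{j-1})+b_j.
$$
Adding the last two displays and summing over $j$, we get $-p(u_k)-N(u_k)\le2\sum b_j$. Hence
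$$
\|p\|^{r'}/r'=\Gamma_v(X)-p(u_k)-N(u_k)\le3\sum b_j,
$$
and $\|p\|\le\la$. Thus $(x,p')\in T$ for some $\|p'\|\le2\la$, and $x\in D_{\rho/16}$.

Let $v'$ have weight $M'$, and let $\psi:=N(v'(\cdot))/M'$, whose derivative is $Jv'(\cdot)$. On $RB_E$ we have $f\ge f(x)-3\la\|\cdot-x\|$. Therefore, on the set $\Sigma$ of Lemma~\ref{lem:step}, \eqref{eq:lambda} gives $\|Jv'(z)\|\le3\rho/4$. Then $\|v'(z)\|\le1$, so $\|z-x\|\le2/M'\le R/4$. Lemma~\ref{lem:step}, with accuracy $w_n$, provides the pair $Z=(z,-Jv'(z))$.
\end{proof}

A \emph{link of depth} $k$ is a triple $(v,X,Y)$, where $v$ is a tower of depth $k$, $X$ is admissible for $v$, and $Y$ is a pair with $\Gamma_v(Y)\le\nu b_k$. Its \emph{energy} is
$$
P:=F_v(x)-F_v(y)+\kappa b_k/M.
$$
From \eqref{eq:star} for $F_v$ and $G_v$ it follows that
\begin{equation}\label{eq:energy}
\frac{\kappa b_k}{2M}\le P\le\frac{2b_k}M,\qquad|h(x)-h(y)|\le\frac{3b_k}M\le\frac{6P}\kappa.
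\end{equation}

\begin{lemm}\label{lem:split}
Let $\theta:=(1+\kappa/4)^{-1}$. For each link $(v,X,Y)$ of depth $k<n$ and energy $P$, and each $\delta>0$, there are finitely many links $(v^j,X^j,Y^j)$ of depth at most $k+1$ and of total energy at most $\theta P$, such that
$$
|h(x)-h(y)|\le\delta+\sum_j|h(x^j)-h(y^j)|.
$$
\end{lemm}
\begin{proof}
Fix a large $I\in\N$. We construct pairs $X_0=X,X_1,\dots$, all admissible for $v$, and we stop as soon as $\Gamma_v(X_l)\le\nu b_{k+1}$.

Given $X_l$, for $1\le i\le I$ let $Z_i=(z_i,\pi_i)$ be the pair given by Lemma~\ref{lem:tower} for the zoom of $v$ about $x_l$ with weight $2^iM$. Set $\beta_i:=\Gamma(\pi_i,v(x_l))$. By \eqref{eq:cross} and \eqref{eq:Z2},
\begin{equation}\label{eq:beta}
\beta_i\le\tfrac98b_k,\qquad\Gamma_v(Z_i)\le(1-2^{-i})\beta_i.
\end{equation}
In particular, $\Gamma_v(Z_1)\le b_{k+1}$. Let $X_{l+1}:=Z_i$, where $i\le I$ is the largest index with $\Gamma_v(Z_i)\le b_{k+1}$. Let $v'$ be the corresponding zoom, of weight $M'=2^iM$. By \eqref{eq:Z1},
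$$
\Delta_l:=F_v(x_l)-F_v(x_{l+1})\ge F_{v'}(x_l)-F_{v'}(x_{l+1})\ge0.
$$
By \eqref{eq:star}, the sum of all the $\Delta_l$ is at most $2b_k/M$.

\emph{Long steps: $i<I$.} Let $v''$ be the zoom of weight $2M'$. By \eqref{eq:Z2} and \eqref{eq:beta}, $\Gamma_{v'}(Z_{i+1})\le\beta_{i+1}/2\le b_{k+2}$. Hence
$$
(v'',X_l,Z_{i+1})\quad\text{and}\quad(v',Z_{i+1},Z_i)
$$
are links, and together they lead from $x_l$ to $x_{l+1}$. Let $S_l$ be the sum of their energies. Put $a:=v(x_l)$ and $u:=v''(z_{i+1})$, so that $\pi_{i+1}=-Ju$ and $v'(z_{i+1})=(a+u)/2$. The maximality of $i$ gives $\beta_{i+1}>b_{k+1}$. So, by \eqref{eq:G1},
\begin{multline*}
\big(F_{v'}(x_l)-F_{v'}(z_{i+1})\big)-\big(F_{v''}(x_l)-F_{v''}(z_{i+1})\big)\\
=\frac{N(a)+N(u)-2N(\frac{a+u}2)}{2M'}\ge\frac{\beta_{i+1}}{2LM'}\ge\frac{3\kappa b_k}{M'}.
\end{multline*}
The last terms in the two energies add up to at most $2\kappa b_k/M'$. Therefore $S_l+\kappa b_k/M'\le\Delta_l$. Since $0\le S_l\le4b_k/M'$ by \eqref{eq:energy}, we get
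\begin{equation}\label{eq:long}
S_l\le\theta\Delta_l.
\end{equation}
Also $\Delta_l\ge\kappa b_k/(2^IM)$, so there are finitely many long steps.

\emph{Short steps: $i=I$.} By Lemma~\ref{lem:pairs} such a step has length at most $1/M'$. Unless it is the final step, $\beta_I>\nu b_{k+1}$, and \eqref{eq:star} for $v'$ gives
$$
\Delta_l\ge(\beta_I-\eps b_k)/M'\ge\nu b_k/(2M').
$$
So there are finitely many short steps, and their total length is at most $(1+4/\nu)/M$, whatever $I$ is. Their end points lie in $D_{\rho/16}$. By Lemma~\ref{lem:flat}, the sum of $|h(x_l)-h(x_{l+1})|$ over the short steps is less than $\delta$ if $I$ is large.

\emph{The last link.} The construction thus stops at some $X_m$ with $\Gamma_v(X_m)\le\nu b_{k+1}$. Let $v'$ be the tower of depth $k+1$ obtained by adding the anchor $X_m$ with weight $2M$. Since $v'(y)=2v(y)-v(x_m)$, \eqref{eq:G2} and \eqref{eq:cross} give $\Gamma_{v'}(Y)\le4L\nu b_k\le b_{k+2}$. So, $(v',Y,X_m)$ is a link. By \eqref{eq:star} its energy is at most
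$$
\frac{(4L\nu+\eps+\kappa)b_k}{2M}\le\frac34\cdot\frac{(\kappa-\nu-\eps)b_k}M\le\theta\Big(F_v(x_m)-F_v(y)+\frac{\kappa b_k}M\Big).
$$
Adding \eqref{eq:long} over the long steps, we see that the total energy is at most $\theta P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:Lr}]
Let $v(z):=8z/R$. If $X=(x,p)$ belongs to the original set $T$ and is close enough to $(0,0)$, then it stays in $T$ after $\rho$ and $R$ are decreased, because $f(x)\le(\|p\|+\om(\|x\|))\|x\|$. We may also assume that $\Gamma_v(X)\le b_1$. Then for every $n$ the triple $(v,X,(0,0))$ is a link of depth $0$, whose energy $P$ does not depend on $n$. Applying Lemma~\ref{lem:split} through $n$ generations, with arbitrarily small $\delta$'s, and then \eqref{eq:energy}, we get $|h(x)|\le6\theta^nP/\kappa$. Let $n\to\infty$.
\end{proof}

\section{A Whitney type example}\label{sec:example}

This section proves Theorem~\ref{thm:sharp}. We construct $f$ together with a function $h$, one coordinate at a time. At each stage the gradient of $h$ is much reduced, except on certain walls, and staying on the walls is paid for by partial derivatives of $f$. A point with a small subgradient can afford this only rarely, so $h$ is flat there.

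Let $\alpha:=1/q'$ and $c_k:=k^{-\alpha}$. There is a bounded biorthogonal system $(e_k,e_k^*)_{k\ge0}$ in $E\times E^*$ such that
\begin{equation}\label{eq:blocks}
\sum_{2^j\le k<2^{j+1}}|p(e_k)|^{q'}\le C\|p\|^{q'},\quad\forall p\in E^*,\ \forall j\ge0.
\end{equation}
For $q>2$ take the unit vectors of $\ell_q$ or $c_0$. For $q=2$, Dvoretzky's Theorem and Mazur's construction of basic sequences, see \cite{AK}, give a normalized basic sequence whose dyadic blocks are uniformly equivalent to orthonormal systems. In both cases extend the coordinate functionals by the Hahn-Banach Theorem. We write $z_k:=e_k^*(x)$ and $|x|:=\sup_k|z_k|\le C\|x\|$.

\medskip
We need three smooth functions $S,\Lambda,\Phi$ of $(\sigma,\zeta)\in\R^2$. Subscripts $\sigma$ and $\zeta$ denote partial derivatives, and all auxiliary functions below are smooth.

Let $a:\R\to[-1,1]$ be $1$-periodic and equal to $\pm1$ on nonempty open $1$-periodic sets $I^\pm$. Let $S^\pm$ be such that $S^\pm(\sigma)-\sigma$ is $1$-periodic and $\supp(S^\pm)'\subset I^\pm$. Let $\chi=0$ on $(-\infty,-1/2]$ and $\chi=1$ on $[1/2,\infty)$. Define
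$$
S(\sigma,\zeta):=\chi(\zeta)S^+(\sigma)+(1-\chi(\zeta))S^-(\sigma),
$$
$$
U:=\big(I^+\times(-1,\infty)\big)\cup\big(I^-\times(-\infty,1)\big)\supset\supp S_\sigma.
$$
Let $u(\zeta)=\zeta$ on $[-2,2]$ and $u=0$ outside $[-3,3]$. Put
$$
\beta:=2\max|a'|\max|u|+2,\qquad A:=2+2\max|S_\sigma|+4\beta\max|S_\zeta|.
$$
Choose $\Lambda:\R^2\to[1/A,A^4]$, $1$-periodic in $\sigma$, such that
$$
\Lambda=1/A\text{ on }\supp S_\sigma,\qquad\Lambda=A^4\text{ outside }U,\qquad\Lambda_\zeta=0\text{ for }|\zeta|\ge1.
$$
Note that $|\Lambda S_\sigma|\le1/2$. Let $v\ge0$ be even, convex, constant on $[-1,1]$, with $1/4\le v'\le1/2$ on $[2,3]$, and $v(\zeta)=|\zeta|$ for $|\zeta|\ge4$. Define
$$
\Phi(\sigma,\zeta):=a(\sigma)u(\zeta)+Kv(\zeta),\qquad K:=4\big(\max|u'|+A^4\beta\max|S_\zeta|+1\big).
$$
Then
\begin{equation}\label{eq:onU}
\Phi_\sigma=0\quad\text{and}\quad|\Phi_\zeta|\ge1\quad\text{on }U.
\end{equation}

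Finally, let $n\ge2A^4$ be large, depending on all the above. Define functions of $x\in E$ by $\sigma_1:=z_0$, $\ell_1:=1$, and
$$
\zeta_k:=\frac{z_k}{\ell_k},\qquad\sigma_{k+1}:=nS(\sigma_k,\zeta_k),\qquad\ell_{k+1}:=\frac{\ell_k}n\Lambda(\sigma_k,\zeta_k).
$$
Thus $\sigma_k$ and $\ell_k$ are smooth functions of $z_0,\dots,z_{k-1}$, and $1/(nA)\le\ell_{k+1}/\ell_k\le1/2$. Set
$$
f_N:=\sum_{k=1}^Nc_k\ell_k\Phi(\sigma_k,\zeta_k),\quad f:=\lim_{N\to\infty}f_N,\qquad h_k:=n^{1-k}\sigma_k,\quad h:=\lim_{k\to\infty}h_k.
$$
Since $\Phi$ is bounded below and $\ell_k\le2^{1-k}$, the function $f:E\to\Ri$ is well defined and lower semicontinuous. Since $S-\sigma$ is bounded,
\begin{equation}\label{eq:h}
|h-h_k|\le Cn^{-k},\qquad|h_k-z_0|\le C_1.
\end{equation}
Here and below the constants $C$ may depend on $n$, but not on $k$, $N$ or the points.

For differentials measured in the norm dual to $|\cdot|$ we have
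\begin{equation}\label{eq:diff}
|d\ell_k|\le1,\qquad\ell_k|d\sigma_k|\le M:=1+4A^4\max|S_\zeta|.
\end{equation}
For large $n$ this follows by induction from
\begin{align*}
\ell_{k+1}d\sigma_{k+1}&=\Lambda S_\sigma\,\ell_kd\sigma_k+\Lambda S_\zeta\,(dz_k-\zeta_kd\ell_k),\\
n\,d\ell_{k+1}&=\Lambda\,d\ell_k+\Lambda_\sigma\,\ell_kd\sigma_k+\Lambda_\zeta\,(dz_k-\zeta_kd\ell_k),
\end{align*}
because $S_\zeta$ and $\Lambda_\zeta$ vanish for $|\zeta|\ge1$.

Next we compute $P_k:=\pa f_N/\pa z_k$. Regard $\sum_{j=k}^Nc_j\ell_j\Phi(\sigma_j,\zeta_j)$ as a function of the independent variables $\sigma_k,\ell_k,z_k,\dots,z_N$. Denote its partial derivatives in $\sigma_k$ and in $\ell_k$ by $\ell_kY_k$ and $W_k$. Then $Y_{N+1}=W_{N+1}=0$, $P_0=Y_1$, and for $1\le k\le N$ the chain rule gives
\begin{equation}\label{eq:adjoint}
\begin{aligned}
Y_k&=c_k\Phi_\sigma+\Lambda S_\sigma Y_{k+1}+\tfrac1n\Lambda_\sigma W_{k+1},\\
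W_k&=c_k(\Phi-\zeta\Phi_\zeta)-\zeta\Lambda S_\zeta Y_{k+1}+\tfrac1n(\Lambda-\zeta\Lambda_\zeta)W_{k+1},\\
P_k&=c_k\Phi_\zeta+\Lambda S_\zeta Y_{k+1}+\tfrac1n\Lambda_\zeta W_{k+1},
\end{aligned}
\end{equation}
with the coefficients evaluated at $(\sigma_k,\zeta_k)$. Each coefficient is periodic in $\sigma$, and has zero $\zeta$-derivative for $|\zeta|\ge4$. In particular it is bounded.

Let $\eps:=1/(4+4A^4\max|S_\zeta|)$ and $\beta':=\max|\Phi-\zeta\Phi_\zeta|+\beta\max|\zeta\Lambda S_\zeta|+1$. If $n$ is large, downward induction shows that
\begin{equation}\label{eq:YW}
|Y_k|\le\beta c_k,\qquad|W_k|\le\beta'c_k,
\end{equation}
and that each term of \eqref{eq:adjoint} containing $1/n$ is at most $\eps c_k$ in absolute value. By the choice of $K$, for $1\le k\le N$,
\begin{equation}\label{eq:P}
|P_k|\le Kc_k,\qquad P_k=Kc_k\,\mathrm{sign}\,z_k\ \text{ if }|z_k|\ge4\ell_k.
\end{equation}
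Take $\vartheta>0$ with $\vartheta\max|\zeta\Lambda S_\zeta|\le1/4$. For large $n$ the affine map $(Y_{k+1},W_{k+1})\mapsto(Y_k,W_k)$ is a $3/4$-contraction in the norm $|Y|+\vartheta|W|$. We now fix $n$. As $N\to\infty$, each of $Y_k,W_k,P_k$ converges uniformly on $E$. The limits $Y_k^\infty,W_k^\infty,P_k^\infty$ satisfy \eqref{eq:adjoint} and the same bounds.

\begin{lemm}\label{lem:ex-reg}
There is $C_2$ such that, for the modulus $C_2\om_\alpha$ and $|x-y|<1$, inequality \eqref{eq:reg} holds for $f_N$ with $p=f_N'(x)$, and for $f$ with any $p\in\pa f(x)$. Moreover, $p(e_k)=P_k^\infty(x)$ for all $p\in\pa f(x)$ and all $k$.
\end{lemm}
\begin{proof}
Let $0<d:=|x-y|\le1$, and let $m$ be the last index with $\ell_m(x)\ge d$. Then $d>(nA)^{-m}$, so $c_m\le C\om_\alpha(d)$.

By \eqref{eq:diff}, the differential of each coefficient in \eqref{eq:adjoint} is at most $C/\ell_k$, and $\ell_k$ is $1$-Lipschitz. So the values of such a coefficient at $x$ and at $y$ differ by at most $C\min\{1,d/\ell_k(x)\}\le C\min\{1,2^{k-m}\}$. Let $\Delta_k$ be the distance between the values of $(Y_k,W_k)$ at $x$ and at $y$. Then
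$$
\Delta_k\le\tfrac34\Delta_{k+1}+Cc_k\min\{1,2^{k-m}\}.
$$
Since $\sum_{k\le m}c_k2^{k-m}\le Cc_m$, this gives $\sum_{k\le m+1}\Delta_k\le Cc_m$, and hence
$$
\sum_{k=0}^m|P_k(x)-P_k(y)|\le Cc_m.
$$
For $m<k\le N$, \eqref{eq:P} gives $P_kz_k\ge Kc_k(|z_k|-8\ell_k)$. Also $\ell_{m+1}(x),\ell_{m+1}(y)\le2d$. Therefore,
$$
(P_k(y)-P_k(x))\,e_k^*(y-x)\ge-8Kc_k(\ell_k(x)+\ell_k(y))\ge-Cc_m2^{m-k}d.
$$
Altogether,
$$
(f_N'(y)-f_N'(x))(y-x)\ge-C\om_\alpha(d)d,
$$
which is trivially true also for $d=0$. Integrating along the segment $[x,y]$, and using $d\le C\|x-y\|$, we get the claim for $f_N$, as well as
$$
f_N(x+t(y-x))\le(1-t)f_N(x)+tf_N(y)+Ct\,\om_\alpha(d)d,\quad\forall t\in(0,1).
$$
The last inequality passes to the limit $f$. Applying it at points $x'\to x$ with $f(x')\to f(x)$, we get for the Clarke-Rockafellar derivative
$$
f^\circ(x;y-x)\le f(y)-f(x)+C\om_\alpha(d)d,\quad\text{if }d<1.
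$$
This is the claim for $f$. In particular $\pa f=\pa_Ff$. Finally, for $x\in\dom f$ the function $t\mapsto f(x+te_k)$ has derivative $P_k^\infty(x)$ at $0$, by the uniform convergence of $P_k$.
\end{proof}

\begin{lemm}\label{lem:ex-points}
There are $x_i\to\bar x$ and $p_i\to\bar p\in\R e_0^*$ such that $p_i\in\pa f(x_i)$, $\bar p\in\pa f(\bar x)$, $f(x_i)\to f(\bar x)$, and the values $h(x_i)$ are pairwise distinct.
\end{lemm}
\begin{proof}
The set
$$
Q:=\Big\{\sum_{k\ge0}z_ke_k:\ |z_0|\le C_1+1,\ |z_k|\le2^{3-k}\text{ for }k\ge1\Big\}
$$
is compact, and $f_N\to f$ uniformly on $Q$. Fix $s\in[0,1]$. The continuous map $(h_N-s,P_1,\dots,P_N)$ is defined on the box formed by the first $N+1$ coordinates of $Q$. By \eqref{eq:h} and \eqref{eq:P}, each of its components has opposite signs on the two corresponding faces. By the Poincar\'e-Miranda Theorem the map has a zero. At this point of $Q$ we have $h_N=s$ and $f_N'=P_0e_0^*$.

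Let $x^s\in Q$ be a cluster point of these zeros as $N\to\infty$. Then $h(x^s)=s$, and by Lemma~\ref{lem:ex-reg} the pair $(x^s,P_0^\infty(x^s)e_0^*)$ satisfies \eqref{eq:reg} for $f$, with modulus $C_2\om_\alpha$, whenever $|y-x^s|<1$. So it belongs to the graph of $\pa f$. Choose distinct $s_i$ such that $x_i:=x^{s_i}$ converge to some $\bar x$. Since $f$ and $P_0^\infty$ are continuous on $Q$, we may pass to the limit in \eqref{eq:reg} once more, and take $\bar p:=P_0^\infty(\bar x)e_0^*$.
\end{proof}

\begin{lemm}\label{lem:ex-flat}
For small $\rho>0$, the function $h$ is Lipschitz on
$$
D:=\{x:\ \|p-\bar p\|\le2\rho\text{ for some }p\in\pa f(x)\},
$$
and $|h(x)-h(y)|=o(\|x-y\|)$ as $\|x-y\|\to0$, uniformly in $x,y\in D$.
\end{lemm}
\begin{proof}
Let $x\in D$, with corresponding $p$. Call an index $k\ge1$ \emph{bad} if $|P_k^\infty(x)|\ge c_k/2$. We have $P_k^\infty(x)=(p-\bar p)(e_k)$ and $c_k^{q'}=1/k$. So, by \eqref{eq:blocks}, the $j$-th block contains at most $C\rho^{q'}2^j$ bad indices. We fix $\rho$ so small that, for every $i$, at most $i/4$ of the indices $1,\dots,i$ are bad.

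Write $\Lambda_k:=\Lambda(\sigma_k(x),\zeta_k(x))$. We claim that if $\Lambda_k<A^4$ and $\Lambda_{k+1}<A^4$, then $k$ or $k+1$ is bad. Indeed, in this case \eqref{eq:onU} applies at both indices. If $(\sigma_{k+1},\zeta_{k+1})\in\supp S_\sigma$, then $\Lambda_{k+1}=1/A$, and \eqref{eq:adjoint} and \eqref{eq:YW} give
$$
|P_{k+1}^\infty|\ge(1-1/4-\eps)c_{k+1}\ge c_{k+1}/2.
$$
Otherwise, the first line of \eqref{eq:adjoint} gives $|Y_{k+1}^\infty|\le\eps c_{k+1}$, and then
$$
|P_k^\infty|\ge(1-\eps A^4\max|S_\zeta|-\eps)c_k\ge c_k/2.
$$

So, of the $i$ products $\Lambda_1\Lambda_2,\dots,\Lambda_{2i-1}\Lambda_{2i}$, at least half are at least $A^3$, and all are at least $A^{-2}$. Hence $\Lambda_1\cdots\Lambda_{2i}\ge A^{i/2}$, and
$$
n^m\ell_{m+1}(x)=\Lambda_1\cdots\Lambda_m\to\infty,\quad\text{uniformly on }D.
$$
Let $0<d:=|x-y|\le1/2$, and let $m$ be the last index with $\ell_m(x)\ge2d$. By \eqref{eq:diff}, $\ell_m\ge d$ on $[x,y]$ and $|\sigma_m(x)-\sigma_m(y)|\le M$. By \eqref{eq:h},
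$$
|h(x)-h(y)|\le Cn^{-m}\le\frac{2Cd}{n^m\ell_{m+1}(x)}.
$$
Moreover $2d>(nA)^{-m}$, so $m\to\infty$ uniformly as $d\to0$. For $d>1/2$ we have $|h(x)-h(y)|\le d+2C_1\le Cd$, and for $d=0$ we have $h(x)=h(y)$.
\end{proof}

We shall use the following extension theorem of Di Marino, Gigli and Pratelli \cite[Theorem~1.1]{DGP}. A Lipschitz function $h$ on a subset $D$ of a metric space has a Lipschitz extension to the whole space whose asymptotic Lipschitz constant at each $x\in D$ equals that of $h$, namely $\inf_{t>0}\mathrm{Lip}(h,D\cap B^\circ(x;t))$.

\begin{proof}[\emph{\textbf{Proof of Theorem~\ref{thm:sharp}}}]
Extend $h$ from $D$ in this way, and multiply the extension by a small positive constant. We get a $\rho$-Lipschitz function $H$ whose asymptotic Lipschitz constant vanishes on $D$. Let $g:=f+H$ and $V:=\bar p+\rho B_{E^*}$.

If $x\in D$, then $\pa(\pm H)(x)=\{0\}$, and the Sum Rule for $f+H$ and for $g-H$ gives $\pa g(x)=\pa f(x)$. If $x\notin D$, then both $\pa f(x)$ and $\pa g(x)\subset\pa f(x)+\rho B_{E^*}$ miss $V$. By Lemma~\ref{lem:ex-points}, \eqref{eq:concl} fails for every $\gamma$.

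By Lemma~\ref{lem:ex-reg}, $f$ is $C_2\om_\alpha$-regular at $\bar x$ for $\bar p$. Also $\bar p\in\pa_Fg(\bar x)$, since $\bar x\in D$. For small $\delta$ the set $T_\delta g$ lies in the graph of $\pa f$, so its elements satisfy \eqref{eq:related} with modulus $2C_2\om_\alpha$. By Lemma~\ref{lem:max}, $g$ is $2C_2\om_\alpha$-regular at $\bar x$ for $\bar p$. It remains to divide $f$, $g$, $\bar p$ and $V$ by $2C_2$.
\end{proof}

\section{Regular functions}\label{sec:final}

We first give the two consequences announced in the Introduction. For $\om(t)=ct$ the next statement is the theorem of \cite{IKZ}, apart from the value of the radius.

\begin{cor}\label{cor:plr}
Let $\int_0^1\om(t)\,dt/t<\infty$, and let $\pa f=\pa g$ on $B^\circ(\bar x;\delta)$. Assume that for $\varphi=f$ and for $\varphi=g$
$$
\varphi(y)\ge\varphi(x)+p(y-x)-(1+\|p\|)\Omega(\|y-x\|)
$$
for all $x,y\in B^\circ(\bar x;\delta)$ and $p\in\pa f(x)$. Then $f=g+c$ near $\bar x$, for some $c\in\R$.
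\end{cor}
\begin{proof}
We may assume that $\om>0$ on $(0,\infty)$. Let $R\le\delta/2$ satisfy \eqref{eq:dini} for the modulus $2\om$ and $\rho=1$. Let $a,b\in B^\circ(\bar x;R/14)$, $p_a\in\pa f(a)$ and $p_b\in\pa f(b)$. Take $\la>0$ with $\la(1+\|p_b\|)\le1$ and $\la\|p_a-p_b\|\le1/32$. The two functions $\la(\varphi(b+\cdot)-\varphi(b)-p_b)$ satisfy (H) with modulus $2\om$, and $a-b\in D_{1/16}$. By Proposition~\ref{pro:dini}, $f(a)-g(a)=f(b)-g(b)$.

So, $f=g+c$ on $\dom\pa f\cap B^\circ(\bar x;R/14)$. The graphical density of $\dom\pa f$ and the lower semicontinuity of $g$ give $f\ge g+c$ on this ball. The opposite inequality follows by symmetry.
\end{proof}

Following \cite{rock19}, $f$ is \emph{variationally convex} at $\bar x$ for $\bar p$ if there are $\eps>0$ and a lower semicontinuous convex $\varphi$, with $\varphi\le f$ near $\bar x$, such that near $(\bar x,\bar p)$ the graph of $\pa\varphi$ coincides with $T_\eps f$, and $\varphi(x)=f(x)$ for the common elements $(x,p)$.

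\begin{cor}\label{cor:vc}
Let $E$ be any Banach space and $\bar p\in\pa_Ff(\bar x)$. Then $f$ is variationally convex at $\bar x$ for $\bar p$ if and only if $T_\delta f$ is monotone for some $\delta>0$.
\end{cor}
\begin{proof}
Necessity is clear. Let $T_\delta f$ be monotone. By Lemma~\ref{lem:max} with $\om=0$, there is $\gamma>0$ such that
$$
\varphi:=\sup\{f(x)+p(\cdot-x):\ (x,p)\in T_\gamma f\}\le f\quad\text{on }B^\circ(\bar x;\gamma).
$$
For $(x,p)\in T_\gamma f$ we thus have $\varphi(x)=f(x)$ and $p\in\pa\varphi(x)$. So, every element of the graph of $\pa\varphi$ is monotonically related to $T_\gamma f$. By Lemma~\ref{lem:max} again, those close to $(\bar x,\bar p)$ belong to $T_\gamma f$.
\end{proof}

\begin{proof}[\emph{\textbf{Proof of Theorem~\ref{thm:main}}}]
An equivalent renorming replaces $\om(t)$ by $C\om(Ct)$. So in case $(b)$ we may assume that $E$ is a subspace of $L^r(\mu)$.

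Since $T_\delta g\subset T_\eps f$, adding two copies of \eqref{eq:reg} shows that each $(x,p)\in T_\eps f$ satisfies \eqref{eq:related} with modulus $2\om$. By Lemma~\ref{lem:max}, each $(x,p)\in T_\eps f$ close to $(\bar x,\bar p)$ belongs to $T_\delta g$, and satisfies \eqref{eq:reg} for $g$, with modulus $2\om$, on a fixed ball around $\bar x$. Therefore the functions
$$
f(\bar x+\cdot)-f(\bar x)-\bar p\quad\text{and}\quad g(\bar x+\cdot)-g(\bar x)-\bar p
$$
satisfy (H) with the modulus $2\om(t)+t$, for some $\rho>0$ and all small $R$. This modulus inherits the integral condition imposed on $\om$.

Apply Proposition~\ref{pro:dini}, \ref{pro:Lr} or \ref{pro:finite} in case $(a)$, $(b)$ or $(c)$, respectively. We get that $h$ vanishes at all elements of $T$ close to $(0,0)$. By \eqref{eq:reg} with $y=\bar x$, we have $f(x)\le f(\bar x)+C\|x-\bar x\|$ on $T_\eps f$. So $(x-\bar x,p-\bar p)\in T$ for all $(x,p)\in T_\eps f$ close to $(\bar x,\bar p)$.

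Thus, in a neighbourhood of $(\bar x,\bar p)$ the sets $T_\eps f$ and $T_\delta g$ coincide, and $f(x)-f(\bar x)=g(x)-g(\bar x)$ for their elements. For small $\gamma$ this gives $T_\gamma f=T_\gamma g$ and \eqref{eq:concl}.
\end{proof}

\end{document}
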